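\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}[1]{|#1\rangle\!\rangle}
\newtheorem*{QSVT}{Theorem}

\begin{document}

\title{Quantum Simulation of Dissipative Processes without a Reservoir\\ at the Landauer Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a quantum algorithm that simulates finite dimensional Lindblad master equations with random unitary circuits, in which no qubit is reset or measured before the end. With logarithmically many ancillas and circuits of polynomial size, an observable is estimated to accuracy $\eps$ from $e^{W}/\eps^2$ measurements, up to polynomial factors. The exponent $W$ is the integrated Landauer cost of the dynamics, and it vanishes for every unital master equation. Each further ancilla halves the exponential factor, and about $W/\ln2$ of them suffice to implement the evolution deterministically. Matching lower bounds show that this tradeoff is optimal in the worst case. The estimation method also covers non-Markovian equations with negative rates.
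\end{abstract}

\maketitle

An open quantum system continually passes information to its environment~\cite{BP02}, and a quantum simulator usually imitates this process literally. The simulated system is coupled to auxiliary degrees of freedom, which are then reset or replaced~\cite{Barreiro11}. This engineered reservoir is a resource in its own right. It is unavailable on platforms that offer only coherent control, and inside a coherent subroutine every discarded qubit has to be stored. It is therefore natural to ask how much of it is needed.

Algorithms that have a reservoir at their disposal are by now well understood. Product formulas~\cite{Kliesch11} were followed by methods with polylogarithmic dependence on the precision~\cite{CW17,LW23}, and recently by query-optimal algorithms~\cite{WY26,CGWZ26,Kitchen26} and nearly optimal circuits for lattices~\cite{TYM26,SWYZ26}. Observables can also be estimated with very few ancillas, provided that these are repeatedly reset~\cite{Kato24,Yu24}. In all these schemes, the number of qubits that are reset or set aside grows at least linearly with the simulated time.

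Di Candia \emph{et al.}~\cite{DiCandia15} showed that the reservoir can be removed altogether. They reconstruct the dissipative evolution from correlation functions of the closed system, measured with one ancilla~\cite{Pedernales14}. For $N$ Lindblad operators with at most $M$ Pauli terms each and rates bounded by $\bar\gamma$, their protocol takes
\begin{equation}\label{old}
O\!\left(\Big(\bar t+\log\frac1\eps\Big)^2\,\frac{e^{12M\bar t}}{\eps^2}\right),\qquad \bar t=\bar\gamma Nt,
\end{equation}
measurements. The exponential can be avoided when the Lindblad operators are Hermitian or unitary, since the dynamics is then an average over classical noise~\cite{Chenu17,BM24,WS26}. Such averages do not even exhaust the unital evolutions, i.e.\ those that preserve the identity~\cite{KM87,HM11}. General methods for making a computation unitary in small space take a time exponential in the number of qubits~\cite{FR21,GRZ21}. A time-efficient method is known for projective measurements~\cite{GR22}, while for arbitrary channels there is a black-box obstruction~\cite{Zhandry24}.

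In this Letter, we show that only the non-unital part of a Markovian dissipator has to be paid for exponentially. We replace the exponent $12M\bar t$ by a quantity $W\le\bar t$ that is zero for all unital dynamics, using a logarithmic number of ancillas. We then trade the factor $e^W$ for additional ancillas, down to a deterministic simulation, and prove that the tradeoff is optimal. To our knowledge, no polynomial-time simulation of general unital Lindblad equations with logarithmically many ancillas and no resets was known.

Consider $n$ qubits evolving during the interval $[0,t]$ according to
\begin{equation}\label{master}
\frac{d\rho}{ds}=-i[H(s),\rho]+\sum_{i=1}^N\gamma_i(s)\Big(L_i\rho L_i^\dag-\frac12\{K_i,\rho\}\Big),\qquad K_i=L_i^\dag L_i .
\end{equation}
The Hamiltonian and the real rates $\gamma_i$ are piecewise continuous, and we call the equation Markovian if all rates are nonnegative. We take $\|L_i\|\le1$ in operator norm, with at most $M\ge2$ Pauli strings in each $L_i$, and we set $\tau=\max\{2,\int_0^tds\sum_i|\gamma_i|\}\le\max\{2,\bar t\}$. The simulator can run the evolution $U(s)$ generated by $H$ forward and backward, and this evolution need not be controlled. Its gates are Pauli strings controlled by an ancilla, and one- and two-qubit gates on the ancillas. A \emph{run} starts from $\rho(0)$ and $a$ ancillas, applies a unitary circuit chosen with classical randomness, and ends with a single measurement.

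The cost will be governed by two rates,
\begin{equation}\label{rates}
\mu(s)=\max\Big\{0,\lambda_{\max}\Big(\sum_i|\gamma_i|L_i^\dag L_i-\gamma_iK_i\Big)\Big\},\qquad
\nu(s)=\max\Big\{\mu(s),\lambda_{\max}\Big(\sum_i|\gamma_i|L_iL_i^\dag-\gamma_iK_i\Big)\Big\},
\end{equation}
where $\lambda_{\max}$ is the largest eigenvalue. We write $V=\int_0^t\mu\,ds$ and $W=\int_0^t\nu\,ds$. Neither depends on $H$, and any known upper bounds with $\mu\le\nu\le2\sum_i|\gamma_i|$ may be used in place of Eq.~\eqref{rates}. In the Markovian case,
\begin{equation}
V=0,\qquad W=\int_0^tds\;\lambda_{\max}\Big(\sum_i\gamma_i(s)[L_i,L_i^\dag]\Big)\le\bar t .
\end{equation}
Here $\nu\,ds$ equals $\ln\|\Lambda(\Id)\|$ for the channel $\Lambda$ of an infinitesimal step. This is the worst-case work cost of that step in the form of Landauer's principle due to Faist \emph{et al.}~\cite{Faist15}.

Our starting point is a linear unraveling of Eq.~\eqref{master} in terms of a pair of random states~\cite{BP02,BKP99}, in which we let the noise take values in a small register $\R$ of dimension $k$, a power of two. We work in the interaction picture, $A(s)\equiv U(s)^\dag AU(s)$. Given a small number $\theta$, we draw \emph{kicks} of type $i$ from independent Poisson processes of rates $|\gamma_i(s)|/\theta^2$. For each kick we also draw, uniformly and independently, a Pauli string $P$ on $\R$, a phase $\xi\in\{\pm1,\pm i\}$ and a bit $\eta$. With $\varsigma=\operatorname{sgn}\gamma_i(s)$, we define
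\begin{equation}\label{kick}
X=\Id+\theta\xi\,L_i(s)\otimes P-\eta\varsigma\theta^2K_i(s),\qquad
X'=\Id+\varsigma\theta\xi\,L_i(s)\otimes P-(1-\eta)\varsigma\theta^2K_i(s).
\end{equation}
Let $Y_I$ and $Y_I'$ be the time-ordered products of these operators over an interval $I$, and omit the subscript for $I=(0,t]$. Since $\E\xi=0$ and $\eta(1-\eta)=0$, any operator $\sigma$ with $\Tr_\R\sigma=\rho$ obeys $\E\Tr_\R[X\sigma X'^\dag]=\rho+\varsigma\theta^2(L_i(s)\rho L_i(s)^\dag-\frac12\{K_i(s),\rho\})$. Multiplying the increment by the Poisson rate gives the dissipator of Eq.~\eqref{master}, and hence
\begin{equation}\label{unravel}
U(t)^\dag\rho(t)U(t)=\E\,\Tr_\R\big[Y\,(\rho(0)\otimes|0\rangle\langle0|)\,Y'^\dag\big].
\end{equation}
This identity is exact for all $\theta$, $k$ and $H$.

For scalar noise, $k=1$, the higher moments of $Y$ can grow exponentially in $\tau$ even when $W=0$. The register suppresses these fluctuations. Let $\hat Y_I=\exp(-\frac12\int_I\nu\,ds)\,Y_I$. In the supplemental material we prove that, for arbitrary intervals $I_1,\dots,I_{2p}$ and $4p\theta\le1$,
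\begin{equation}\label{moment}
\Big\|\E\,\Tr_\R\big[\hat Y_{I_1}^\dag\hat Y_{I_2}\cdots\hat Y_{I_{2p-1}}^\dag\hat Y_{I_{2p}}\big]\Big\|\le k^p\exp\Big[\tau\Big(\frac{p^2}{k}+32p^4\theta^2\Big)\Big].
\end{equation}
The dimension of the system does not appear. For $k\sim\tau p$ and $\theta^{-2}\gtrsim\tau p^3$, all the $\hat Y_I$ thus behave, up to order $2p$, like operators of norm $O(\sqrt k)$, although $\R$ has only $\log_2k$ qubits. This is a finite dimensional counterpart of the Haagerup inequalities for products of free variables~\cite{Haagerup79,dlS09}, which motivated the construction.

The kicks are not unitary, and postselecting them one by one would succeed with exponentially small probability. Instead, we encode their product in a linear system with a clock register, as in quantum algorithms for differential equations~\cite{Berry14,Krovi23}. The blocks of the inverse matrix are the operators $\hat Y_I$. Equation~\eqref{moment} therefore allows us to invert it by a singular value transformation~\cite{GSLW19} of polynomial degree. The result is a unitary circuit that contains an approximation of $\hat Y/O(\sqrt k)$ as a block, and one control qubit makes $Y$ and $Y'$ interfere as Eq.~\eqref{unravel} requires.

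We can now state the main result. Let $O$ be an observable that can be measured at the end of a run, with $\|O\|\le1$. Let $0<\eps\le1/2$, $\beta\ge1$ and $\ell=W+\ln(M\tau/\eps)$. \emph{For every integer $0\le b\le(W-V)/\ln2$, the value $\Tr[O\rho(t)]$ can be estimated within $\eps$, with probability at least $1-e^{-\beta}$, from}
\begin{equation}\label{main}
\mathcal N=O\!\left(\beta\,\tau\ell^2\,\frac{e^{W+V}}{2^{b}\,\eps^2}\right)\ \text{runs with}\quad a=b+O\big(\log(M\tau\ell)\big)\ \text{ancillas}.
\end{equation}
Each run uses $\tilde O(M^4\tau^4\ell^6)$ gates and evolves under $H$ for a total time $\mathcal Qt$, with $\mathcal Q=\tilde O(M\tau^2\ell^3)$. The tilde hides powers of $\log(M\tau\ell)$. None of these quantities depends on $\|H\|$, and the circuit size is polylogarithmic in $1/\eps$.

At the end of this tradeoff, the state itself can be prepared without postselection. \emph{Every Markovian evolution is within $\eps$, in diamond norm, of an average of efficiently sampled unitary circuits of size $\mathrm{poly}(n,M,\tau,1/\eps)$, acting on the system and}
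\begin{equation}\label{channel}
a=\frac{W}{\ln2}+O\Big(\log\frac{nM\tau}{\eps}\Big)
\end{equation}
\emph{ancillas, which are prepared once and traced out at the end.}

The dependence on $W$ cannot be improved. \emph{For arbitrarily large $W$, there are time-independent Markovian equations with $n$, $M$ and $\tau$ polynomial in $W$ for which}
\begin{equation}\label{lower}
a\ge\frac{W}{\ln2}-2\log_2W-O(1),\qquad\qquad \mathcal N\mathcal Q^2\,2^a=\Omega\Big(\frac{e^W}{W^4\eps^2}\Big).
\end{equation}
The first bound holds for any average of unitary circuits, of any size, that implements the evolution with diamond norm error at most $1/2$. The second holds for $\eps\le1/(2W)$ and any estimation protocol that consists of runs as defined above, accesses $H$ only through its evolution, and succeeds with probability $2/3$. The runs may be adaptive and may use arbitrary gates. A reset can be replaced by a swap with a fresh qubit, so both bounds also apply when $a$ counts ancillas and resets together.

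Some examples show the size of the gain. For independent amplitude damping, $W=\bar t$, and the factor $e^{24\bar t}$ in Eq.~\eqref{old} becomes $e^{\bar t}$. At finite temperature, only the difference between the emission and absorption rates contributes to $W$. For directed hopping on a ring, $L_j=\sigma_{j+1}^+\sigma_j^-$ with equal rates, the commutators $[L_j,L_j^\dag]$ add up to zero. The factor $e^{48\bar t}$ then disappears for every Hamiltonian. With negative rates, we always have $W+V\le4\bar t$, whatever the value of $M$. We do not claim that the dependence on $V$ is optimal. Nor is $W$ the best exponent for each individual equation, since Eq.~\eqref{lower} is a worst-case statement.

These gains have a price. Compared with Ref.~\cite{DiCandia15}, we use a logarithmic register in place of one ancilla, and polynomially longer circuits. When resets are free, the algorithms of Refs.~\cite{WY26,CGWZ26,Kitchen26,Kato24} scale better with time. Our advantage over them is the number of fresh qubits consumed, which for unital dynamics drops from linear to logarithmic in $t$. The closest result in this respect is due to Kotowski and Kotowski~\cite{KK26}. They implement any unital channel on $n$ qubits with classical randomness, $O(\log n)$ ancillas and a constant, heralded success probability. Applied step by step to an evolution, their scheme needs fresh ancillas and a new heralding at every step, whereas Eq.~\eqref{channel} gives efficient circuits for the whole evolution with one register. Douglas~\cite{Douglas26} studies the bath size of a closed device that must deliver each of many successive uses of a channel. Our circuits deliver only the final state, and are free to sweep back and forth in time.

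The proof of Eq.~\eqref{main} does not use the relation $K_i=L_i^\dag L_i$. It therefore also covers a non-Hermitian Hamiltonian $H-i\Gamma$, through terms with $L_i=0$ and $\sum_i\gamma_iK_i=2\Gamma$. Adding a loss term with $\Gamma\ge0$ increases neither $V$ nor $W$.

In conclusion, a unitary simulator does not need to keep a record of the quantum jumps. For Markovian dynamics, a logarithmic register and classical randomness replace the reservoir at polynomial cost, except for the purity that the dissipation supplies to the system. That purity can be paid for with ancillas or with measurements, at a factor of two in measurements per ancilla.

\newpage

\section*{Supplemental material for\\ ``Quantum Simulation of Dissipative Processes without a Reservoir at the Landauer Limit''}

We prove here Eqs.~\eqref{moment}--\eqref{lower}. By the Cauchy--Schwarz inequality, the moduli of the Pauli coefficients of $L_i$ add up to at most $\sqrt M$~\cite{DiCandia15}. We allow $K_i$ to be any Hermitian contraction with at most $M^2$ Pauli coefficients whose moduli add up to at most $M$. This includes $K_i=L_i^\dag L_i$.

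\section{Growth bounds and additional ancillas}\label{sec:env}

Let $\Lambda_{s',s}$ be the completely positive propagator generated by
\begin{equation}
\mathcal L_s^+\rho=\sum_i\Big(|\gamma_i|\,L_i(s)\rho L_i(s)^\dag-\frac{\gamma_i}2\{K_i(s),\rho\}\Big).
\end{equation}
In the Markovian case this is the true evolution in the interaction picture. We call $(w,\kappa)$ an \emph{envelope} if $\kappa\ge1$, the function $w$ is nondecreasing with $w(0)=0$, and
\begin{equation}\label{env}
\max\big\{\|\Lambda_{s',s}(\Id)\|,\|\Lambda_{s',s}^\dag(\Id)\|\big\}\le\kappa\,e^{w(s')-w(s)}\qquad\text{for all }s\le s'.
\end{equation}
By Eq.~\eqref{rates}, $\mathcal L_s^+(\Id)\le\nu(s)\Id$. Positivity gives $-\partial_s\Lambda_{s',s}(\Id)=\Lambda_{s',s}(\mathcal L_s^+\Id)\le\nu(s)\Lambda_{s',s}(\Id)$, so that $\|\Lambda_{s',s}(\Id)\|\le\exp\int_s^{s'}\nu$. In the same way, $\|\Lambda_{s',s}^\dag(\Id)\|\le\exp\int_s^{s'}\mu$. Thus $w(s)=\int_0^s\nu$ and $\kappa=1$ form an envelope.

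We can lower $w$ with $b\le(W-V)/\ln2$ qubits prepared in $|0\rangle$, which we call the battery. Put $u(s)=\int_0^s(\nu-\mu)$, and let $s_j$ be the first time at which $u=j\ln2$. We add to Eq.~\eqref{master} two terms that act on the $j$-th battery qubit during the window $[s_{j-1},s_j]$. In the first half of the window we take $L=0$, $K=|1\rangle\langle1|$, and in the second half $L=\sigma_x$, $K=\Id$. Each term has a positive rate with integral $\ln(b+1)$. The first one does nothing to $|0\rangle$, so the battery keeps unit trace and the reduced state of the system is unchanged.

The propagator of a battery qubit and its adjoint both map $\Id$ to an operator of norm at most one, on every interval. Over a complete window, the image of $\Id$ under the propagator has norm at most
\begin{equation}
\frac12\Big(1+\frac1{(b+1)^2}\Big)+\frac1{b+1}=\frac12\Big(1+\frac1{b+1}\Big)^2 .
\end{equation}
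If $[s,s']$ contains exactly $j$ complete windows, the enlarged propagator therefore obeys $\|\Lambda_{s',s}(\Id)\|\le e^22^{-j}\exp\int_s^{s'}\nu$, while the bound on its adjoint is unchanged. On such an interval, $\min\{u,b\ln2\}$ grows by at most $(j+2)\ln2$. Hence the enlarged equation has the envelope
\begin{equation}\label{battery}
w(s)=\int_0^s\nu-\min\{u(s),b\ln2\},\qquad\kappa=4e^2,\qquad\text{with }\ w(t)=W-b\ln2\ge V .
\end{equation}
Since $W\le2\tau$, the battery increases $\tau$ to at most $\tau+2b\ln(b+1)=O(\tau\log\tau)$. In Secs.~\ref{sec:mom}--\ref{sec:chan}, the system includes the battery and $\tau$ denotes this enlarged value.

\section{Proof of Equation \ref{moment}}\label{sec:mom}

Given an envelope, we set $\hat Y_{(s,s']}=e^{-[w(s')-w(s)]/2}\,Y_{(s,s']}$. We prove that, for $4p\kappa\theta\le1$,
\begin{equation}\label{moment2}
\Big\|\E\,\Tr_\R\big[\hat Y_{I_1}^\dag\hat Y_{I_2}\cdots\hat Y_{I_{2p-1}}^\dag\hat Y_{I_{2p}}\big]\Big\|\le k^p\kappa^{5p}e^{\chi_p},\qquad
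\chi_p=\tau\Big(\frac{p^2\kappa^2}{k}+32p^4\kappa^4\theta^2\Big).
\end{equation}
Equation~\eqref{moment} is the case $\kappa=1$.

We introduce $2p$ copies of the system and register, called strands. Even strands are kets. Odd strands are bras, and carry complex conjugated operators. On the system factors we define the linear map
\begin{equation}
\mathsf m(\bar A_1\otimes A_2\otimes\cdots\otimes\bar A_{2p-1}\otimes A_{2p})=A_1^\dag A_2\cdots A_{2p-1}^\dag A_{2p}.
\end{equation}

We first need a bound on operator-valued pairings, of the kind used by Buchholz~\cite{Buchholz01}. A \emph{pair factor} is an operator $\sum_rA_r\otimes\bar B_r$ on one ket and one bra, such that $\sum_rA_r^\dag A_r$, $\sum_rA_rA_r^\dag$, $\sum_rB_r^\dag B_r$ and $\sum_rB_rB_r^\dag$ all have norm at most $\kappa$. Let $F$ be a product, in any order, of $j$ pair factors and any number of tensor products of contractions. Then
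\begin{equation}\label{pairing}
\|\mathsf m(F)\|\le\kappa^j .
\end{equation}
Indeed, $\mathsf m(F)$ is a sum over $j$ indices of a product of system operators, in which each index occurs exactly twice. Give each index its own auxiliary space. Replace its right occurrence $C_r$ by $\sum_rC_r\otimes|r\rangle\langle0|$, and its left occurrence $C_r'$ by $\sum_rC_r'\otimes|0\rangle\langle r|$. Both operators have norm at most $\sqrt\kappa$, and $\mathsf m(F)$ is the $|0\cdots0\rangle$ block of the resulting product. This proves Eq.~\eqref{pairing}.

Next we describe the register factors. On a ket $u$ and a bra $v$, let $\kk Q_{uv}=\sum_{x,y}Q_{xy}|x\rangle_u|y\rangle_v$. A \emph{diagram} $D$ is a perfect matching of kets with bras, with each pair labeled by a Pauli string $Q$. Its vector $|D\rangle$ is the tensor product of the corresponding $\kk Q_{uv}$, and has norm $k^{p/2}$. Let $D_0$ have the pairs $(2,3),(4,5),\dots,(2p,1)$ and $D_1$ the pairs $(2,1),(4,3),\dots,(2p,2p-1)$, all labeled by $\Id$. Writing out the register indices gives
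\begin{equation}\label{replica}
\E\,\Tr_\R\big[\hat Y_{I_1}^\dag\hat Y_{I_2}\cdots\hat Y_{I_{2p}}\big]=\mathsf m\Big(\langle D_1|\,\E\big[\overline{\hat Y_{I_1}}\otimes\hat Y_{I_2}\otimes\cdots\otimes\hat Y_{I_{2p}}\big]|D_0\rangle\Big).
\end{equation}
A Pauli string acting on one strand changes only the label of its pair, up to a phase. Moreover, $\E[P_u\otimes\bar P_v]=k^{-1}\kk\Id\langle\!\langle\Id|_{uv}$ acts on diagrams in a simple way. If $(u,v)$ is a pair of $D$, it fixes $|D\rangle$ when the label is $\Id$ and annihilates it otherwise. If instead $D$ contains $(u,v')$ and $(u',v)$, with labels $Q$ and $Q'$, it replaces $\kk Q_{uv'}\kk{Q'}_{u'v}$ by $k^{-1}\kk\Id_{uv}\kk{Q'Q}_{u'v'}$.

Call strand $u$ active at time $s$ if $s\in I_u$. Apart from the scalar weights in $\hat Y$, the average on the right of Eq.~\eqref{replica} is the time-ordered exponential of
\begin{equation}
\mathcal G_s=\sum_i\frac{|\gamma_i(s)|}{\theta^2}\Big(\E_{P,\xi,\eta}\bigotimes_{u\ \rm active}X_u-\Id\Big),
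\end{equation}
where $X_u$ is $X$ on kets and $\bar X$ on bras. We expand the tensor product in $\theta$. All odd orders vanish on averaging over $\xi$, and so do the second-order terms proportional to $\xi^2$ or $\bar\xi^2$. Acting on a diagram, the remaining terms are of three kinds.

(i) \emph{Diagonal terms} leave the diagram unchanged. They are $-\frac12\sum_i\gamma_iK_i(s)$, or its conjugate, on each active strand, and $\sum_i|\gamma_i|L_i(s)\otimes\bar L_i(s)$ on each pair that has label $\Id$ and two active strands.

(ii) \emph{Exchanges} involve an active ket and an active bra that are not paired with each other. For each $i$ there are at most $p^2$ of them. Each applies $L_i(s)\otimes\bar L_i(s)$, modifies two pairs, and has a coefficient of modulus $|\gamma_i|/k$.

(iii) \emph{Higher terms} come from the orders $l\ge4$. For each $i$, their number is at most the coefficient of $x^l$ in $(1+x+x^2)^{2p}$, which is at most $(2p)^l$. For fixed $P,\xi,\eta$, each applies contractions to at most $l$ strands, may relabel their pairs, and has a coefficient of modulus at most $|\gamma_i|\theta^{l-2}$.

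These rules define a generator on formal linear combinations of diagrams, which is intertwined with $\mathcal G_s$ by $D\mapsto|D\rangle$. Linear dependences among the vectors $|D\rangle$ thus play no role. We expand its evolution in a Dyson series, taking (i) as the unperturbed part and calling (ii) and (iii) events.

Fix a term of the series. Cut the history of each pair whenever an event involves that pair, and whenever one of its strands becomes active or inactive. There are $p$ segments to begin with, and the endpoints of the intervals add at most $4p$. An exchange adds two more, and a higher term of order $l$ adds at most $l$. Everything else that happens during a segment acts on other strands, so the unperturbed propagators within a segment $(s,s']$ combine into one operator.

This operator, with its scalar weights, is a pair factor. If the label is $\Id$ and both strands are active, it equals $e^{-[w(s')-w(s)]}\sum_rC_r\otimes\bar C_r$, where $C_r$ are Kraus operators of $\Lambda_{s',s}$, and Eq.~\eqref{env} applies. Otherwise it equals $A\otimes\bar B$, where each of $A$ and $B$ is either $\Id$ or $e^{-[w(s')-w(s)]/2}G$, and $G$ is the time-ordered exponential of $-\frac12\sum_i\gamma_iK_i$ on $(s,s']$. Expanding $\Lambda_{s',s}$ in its jump terms gives $GG^\dag\le\Lambda_{s',s}(\Id)$, so Eq.~\eqref{env} applies again.

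By Eq.~\eqref{pairing}, each segment costs at most a factor $\kappa$. The final overlap with $\langle D_1|$ has modulus at most $k^p$. Summing over the events and integrating over their ordered times, we bound the norm of Eq.~\eqref{replica} by
\begin{equation}\label{dyson}
k^p\kappa^{5p}\sum_{j=0}^\infty\frac{\tau^j}{j!}\Big(\frac{p^2\kappa^2}{k}+\frac1{\theta^2}\sum_{l\ge4}(2p\kappa\theta)^l\Big)^j\le k^p\kappa^{5p}\sum_{j=0}^\infty\frac{\chi_p^j}{j!},
\end{equation}
where $j$ counts the events and we have used $2p\kappa\theta\le1/2$. This is Eq.~\eqref{moment2}.

\section{Unitary circuit for the random propagator}\label{sec:circ}

We say that a circuit encodes an operator if the operator is the block obtained by preparing some ancillas in a fixed state and projecting some ancillas on a fixed state. We use the following known result.

\begin{QSVT}[Singular value transformation~\cite{GSLW19}]
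Suppose that a circuit encodes $\sum_j\sigma_j|u_j\rangle\langle v_j|$, written in its singular value decomposition. Let $f$ be a real odd polynomial with $|f|\le1$ on $[-1,1]$. Then $\sum_jf(\sigma_j)|u_j\rangle\langle v_j|$ can be encoded with $O(1)$ further ancillas and $O(\deg f)$ uses of the circuit, of its inverse, and of phase gates conditioned on the two fixed ancilla states. For $0<\delta,\zeta\le1/2$, there are such polynomials of degree $O(\delta^{-1}\log\frac1{\delta\zeta})$ that approximate $\delta/(2x)$, respectively $1$, within $\zeta$ on $[\delta,1]$.
\end{QSVT}

Choose an integer $p$, a power of two $k$ and a number $h$ such that
\begin{equation}\label{param}
p\ge\ln(M\tau),\qquad k\ge2\kappa^2\tau p,\qquad h\ge8\kappa^2\sqrt{\tau p^3},
\end{equation}
and set $\theta=1/(h\sqrt M)$, $m=\lceil M\tau h\rceil$ and $\alpha^2=9e^3\kappa^5k$. Then $4p\kappa\theta\le1$ and $\chi_p\le p$. We construct a circuit, depending on the kicks, that encodes an operator $Z$ with
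\begin{equation}\label{block}
\E\,\Big\|\Big(Z-\frac{\hat Y}{2\alpha}\Big)|\psi\rangle|x\rangle\Big\|^2\le4e^{-2p}
\end{equation}
for every unit vector $\psi$ of the system and every basis state $x$ of $\R$.

Take a clock with values $1,\dots,3m$. Put $t_j=0$ for $j\le m$ and $t_j=t$ for $j\ge2m$, and choose the remaining times so that the integral of $\sum_i|\gamma_i|$ over each bin $(t_{j-1},t_j]$ is at most $\tau/m$. The number of kicks in a bin is Poisson distributed with mean at most $h$. By the Chernoff bound, some bin has more than $3h$ kicks with probability at most $me^{-(3\ln3-2)h}\le2he^{p-1.29h}\le e^{-2p}$, where we used $h\ge8p$. In that case we set $Z=0$. Define
\begin{equation}
S=\sum_{j=2}^{3m}|j\rangle\langle j-1|\otimes\hat Y_{(t_{j-1},t_j]},\qquad
B=(\Id-S)^{-1}=\sum_{j\ge l}|j\rangle\langle l|\otimes\hat Y_{(t_l,t_j]} .
\end{equation}
Let $|{\rm in}\rangle$ and $|{\rm out}\rangle$ be the uniform superpositions of the first and of the last $m$ clock values. Then $\langle{\rm out}|B|{\rm in}\rangle=m\hat Y$.

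Suppose that no bin has more than $3h$ kicks. Up to conjugation by $U(s)$, a kick is a linear combination of $O(M^2)$ Pauli strings of total weight at most $1+h^{-1}+h^{-2}\le e^{2/h}$. Divided by this weight, it can be encoded with $O(\log M)$ ancillas~\cite{CW12}. We increment the clock, flagging an overflow, and apply these encodings in time order, each conditioned on the clock value of its bin. They all share the same ancillas. A counter of $O(\log h)$ qubits is incremented whenever a kick leaves these ancillas outside $|0\rangle$, so that projecting the counter on zero selects the product of the kicks~\cite{LW18,FLT23}. The total weight of a bin is at most $e^6$. A rotation controlled by the clock makes all normalizations equal to $e^6$ and supplies the factors $e^{-[w(t_j)-w(t_{j-1})]/2}\le1$.

We have thus encoded $S/e^6$, and with one more qubit $(\Id-S)/c$, where $c=1+e^6$. The conjugations by $U(s)$ need no control, because they cancel when the gates between them are switched off. They combine into one forward and one backward evolution, each of duration at most $t$. We call this circuit a pass. It contains at most $3hm$ kicks.

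Write $(\Id-S)/c=\sum_j\sigma_j|u_j\rangle\langle v_j|$ and put $\delta=1/(cm\alpha)$. We apply the theorem to the adjoint, with $f$ approximating $\delta/(2x)$ within $e^{-p}$. This encodes $F=\sum_jf(\sigma_j)|v_j\rangle\langle u_j|$, and we set $Z=\langle{\rm out}|F|{\rm in}\rangle$. Note that
\begin{equation}
\frac{B}{2m\alpha}=\sum_j\frac{\delta}{2\sigma_j}|v_j\rangle\langle u_j|,\qquad
\Xi\equiv\frac{B^\dag B}{(m\alpha)^2}=\sum_j\frac{\delta^2}{\sigma_j^2}|u_j\rangle\langle u_j| .
\end{equation}
For $\sigma<\delta$ we have $|f(\sigma)-\delta/(2\sigma)|\le\frac32(\delta/\sigma)^p$. Hence, for $|\phi\rangle=|{\rm in}\rangle|\psi\rangle|x\rangle$,
\begin{equation}
\Big\|\Big(F-\frac B{2m\alpha}\Big)\phi\Big\|^2\le e^{-2p}+\frac94\langle\phi|\Xi^p|\phi\rangle .
\end{equation}
If some bin has too many kicks, we take $F=0$, and the left-hand side is $\frac14\langle\phi|\Xi|\phi\rangle\le\frac14+\frac14\langle\phi|\Xi^p|\phi\rangle$.

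Finally, $\langle{\rm in}|(B^\dag B)^p|{\rm in}\rangle$ is a sum of products of the form in Eq.~\eqref{moment2}, with total weight at most $(3m)^{2p}$. It is a positive operator, so its diagonal block at $x$ is bounded by its partial trace over $\R$. It follows that
\begin{equation}
\E\langle\phi|\Xi^p|\phi\rangle\le\Big(\frac{9e\kappa^5k}{\alpha^2}\Big)^p=e^{-2p}.
\end{equation}
The mean squared error is then at most $(1+\frac94+\frac14)e^{-2p}$, which proves Eq.~\eqref{block}. The circuit makes $O\big(m\alpha[p+\log(m\alpha)]\big)$ passes and uses $O(\log(mk))$ ancillas besides the battery.

\section{Total number of measurements}\label{sec:meas}

We prove Eq.~\eqref{main}. We use the envelope~\eqref{battery} and abbreviate $w=w(t)$. Take the smallest $k$ and $h$ allowed by Eq.~\eqref{param}, so that $\alpha^2=O(\tau p)$. We can then choose $p=O(\ell)$ such that $16\alpha^2e^{w-p}\le\eps/2$.

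The substitution $(\xi,\eta)\to(\varsigma\xi,1-\eta)$ preserves the distribution of the kicks and turns $X$ into $X'$. Equation~\eqref{block} therefore also holds for $\hat Y'$ and the corresponding operator $Z'$. We prepare a control qubit in $|+\rangle$, let it select $X$ or $X'$ in every kick, run the circuit of Sec.~\ref{sec:circ} with $\R$ in $|0\rangle$, and apply $U(t)$. We then measure the encoding ancillas, $\sigma_x$ on the control, and $O$. Let $z$ be the product of the last two outcomes if the encoding ancillas are found in their designated state, and zero otherwise.

The mean and second moment of $z$ are linear in $\rho(0)$, so it suffices to treat a pure input. Let $\psi$ denote this input together with the battery and $\R$. Then
\begin{equation}
\E z=\operatorname{Re}\E\langle Z'\psi|O(t)|Z\psi\rangle,\qquad \E z^2\le\E\|Z\psi\|^2 .
\end{equation}
A kick obeys $\E X^\dag X=\Id+\theta^2[L_i(s)^\dag L_i(s)-\varsigma K_i(s)]+\frac12\theta^4K_i(s)^2$, and for the battery terms the bracket is nonpositive. By Eq.~\eqref{rates}, $\E\|Y\psi\|^2\le e^{V+\tau\theta^2/2}\le2e^V$. Hence $\E\|\hat Y\psi/(2\alpha)\|^2\le e^{V-w}/(2\alpha^2)\le1$.

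Our estimator is $4\alpha^2e^wz$. If $Z$ and $Z'$ were exactly $\hat Y/(2\alpha)$ and $\hat Y'/(2\alpha)$, its mean would be $\Tr[O\rho(t)]$, by Eq.~\eqref{unravel}. Using Eq.~\eqref{block}, $\|Z'\|\le1$ and the Cauchy--Schwarz inequality, we find
\begin{align}
\big|\E[4\alpha^2e^wz]-\Tr[O\rho(t)]\big|&\le4\alpha^2e^w\cdot4e^{-p}\le\frac\eps2,\\
\E\big[(4\alpha^2e^wz)^2\big]&\le16\alpha^4e^{2w}\Big(\frac{e^{V-w}}{\alpha^2}+8e^{-2p}\Big)\le16\alpha^2e^{w+V}+\frac{\eps^2}8 .
\end{align}
We draw new kicks for every run. By Chebyshev's inequality, the average of $O(\alpha^2e^{w+V}/\eps^2)$ runs lies within $\eps/2$ of its mean with probability at least $3/4$. The median of $O(\beta)$ such averages does so with probability at least $1-e^{-\beta}$. Since $e^w=e^W2^{-b}$, and $\alpha^2=O(\tau\ell^2)$ in terms of the original $\tau$, Eq.~\eqref{main} follows.

A run makes $\tilde O(M\tau^2\ell^3)$ passes. Each pass has $\tilde O(M\tau^2\ell^3)$ kicks, and each kick takes $\tilde O(M^2)$ gates. This gives the evolution time and gate count quoted in the main text.

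\section{Proof of Equation \ref{channel}}\label{sec:chan}

Let the equation be Markovian, and take $b=\lfloor W/\ln2\rfloor$. Then $w(t)<\ln2$ in Eq.~\eqref{battery}, so we may use the envelope $w=0$, $\kappa=8e^2$. In addition to Eq.~\eqref{param}, we require $k\ge\tau/\eps^2$ and $h^2\ge\tau/\eps^2$, and take the smallest such values. Let $\iota$ be the isometry that appends the battery in $|0\cdots0\rangle$ and a maximally entangled state of $\R$ with a copy of itself. We put $T=Y\iota$ and $\tilde T=2\alpha Z\iota$. We show that $T$ gives the right channel on average, that it is nearly an isometry, and that it can therefore be amplified.

First, the average of $\Tr_\R[Y\,\cdot\,Y^\dag]$ is generated by $\mathcal L_s^+$ plus the term $\frac12\theta^2\sum_i\gamma_iK_i(s)\cdot K_i(s)$. The maps $\Lambda_{s',s}$ are completely positive and do not increase the trace. A Dyson expansion then shows that $\rho\mapsto\E\Tr_{\rm anc}[T\rho T^\dag]$ is within $e^{\tau\theta^2/2}-1=O(\eps^2)$ of the desired interaction-picture channel in diamond norm.

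Second, $T^\dag T$ is the block of $k^{-1}\Tr_\R[Y^\dag Y]$ on the initial battery state. For $j=1,2$, the average $\E(T^\dag T)^j$ is thus $k^{-j}$ times the right-hand side of Eq.~\eqref{replica} with $2j$ strands, where $D_0$ is replaced by $D_1$ and the projector on the initial battery state is inserted in every strand at time zero. The expansion of Sec.~\ref{sec:mom} applies unchanged. Its term without events is the identity, because $\Lambda_{t,0}$ preserves the trace of these inputs. By Eq.~\eqref{dyson}, the other terms have total norm at most $\kappa^{5j}(e^{\chi_j}-1)=O(\eps^2)$. Hence $\|\E(T^\dag T-\Id)^2\|=O(\eps^2)$. For any unit vector $\psi$ of the original system and a reference, the quantity $y=\|(T^\dag T-\Id)\psi\|$ therefore satisfies $\E y=O(\eps)$.

Third, let $\Delta=\|\tilde T-T\|$. Summing Eq.~\eqref{block} over a basis gives $\E\Delta^2\le16\alpha^22^{n+b}k\,e^{-2p}$. This is at most $(\eps/\alpha)^2$ for some $p=O(n+b+\log(M\tau/\eps))$.

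We now apply the singular value transformation to $Z\iota=\tilde T/(2\alpha)$, with a polynomial $g$ that is within $\eps$ of $1$ on $[1/(4\alpha),1]$. Call the encoded operator $C$. Treating $\sigma\ge1/2$ and $\sigma<1/2$ separately, we have $|g(\sigma/2\alpha)-\sigma|\le\eps+2|\sigma^2-1|$ for all $\sigma\in[0,2\alpha]$. Also, $\|\tilde T\|\le2\alpha$ gives $\|\tilde T^\dag\tilde T-T^\dag T\|\le4\alpha\Delta+\Delta^2$. Consequently,
\begin{equation}
x\equiv\|(C-T)\psi\|\le\Delta+\eps+2\big(y+4\alpha\Delta+\Delta^2\big),\qquad\E x=O(\eps).
\end{equation}
Since $\|C\psi\|\le1$ and $|\|T\psi\|^2-1|\le y$, the trace norm of $C|\psi\rangle\langle\psi|C^\dag-T|\psi\rangle\langle\psi|T^\dag$ is at most $3x$ when $y\le1$, and at most $2+y\le3y$ otherwise.

If we run the circuit and trace out all ancillas, we obtain $\Tr_{\rm anc}[C|\psi\rangle\langle\psi|C^\dag]$ plus a positive operator of trace $1-\|C\psi\|^2\le3x+4y$. The averaged output is thus within $O(\eps)$ of the desired one, uniformly in $\psi$. We finish by applying $U(t)$ and rescaling $\eps$ by a constant. The parameters $p$, $k$, $h$, $m$ and $\alpha$ are all polynomial in $n$, $M$, $\tau$ and $1/\eps$, which gives the circuit size and Eq.~\eqref{channel}.

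\section{Lower bounds}

We prove Eq.~\eqref{lower} by applying the counting argument behind Landauer's principle to a slow erasure process. Let $r+1\ge8$ be a power of two and $J=(r+1)^2$. The system consists of a pointer with values in $\mathbb Z_J$, of $J$ digits with values $0,\dots,r$, and of a flag qubit. For $0\le x\le r$ and $1\le y\le r$, we take
\begin{equation}
L_{xy}=\sum_{j\in\mathbb Z_J}|j+1\rangle\langle j|\otimes|y\rangle\langle x|_{{\rm digit}\ j},\qquad\gamma_{xy}=\frac1r,\qquad t=r^2 .
\end{equation}
At unit rate, the digit under the pointer is replaced by a random nonzero value, and the pointer advances. We have $\sum\gamma_{xy}L_{xy}^\dag L_{xy}=\Id$, while $\sum\gamma_{xy}L_{xy}L_{xy}^\dag$ is $1+1/r$ times a projector. Hence $\nu=1/r$ and $W=r$. Moreover, $\tau=r^2(r+1)$, $M\le J^2(r+1)$ and $n=O(J\log r)$.

Initially the pointer and the flag are in $|0\rangle$ and the digits are maximally mixed, so $\rho(0)\le(r+1)^{-J}\Id$. Let $\Pi$ project on the states whose first $r^2-3r$ digits are nonzero. The number of jumps up to time $s$ is Poisson distributed with mean $s$, and Chebyshev's inequality gives
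\begin{equation}\label{true}
\Tr[\Pi\rho(s)]\ge\frac34\qquad\text{for } r^2-r\le s\le r^2 .
\end{equation}
This holds for $H=0$ and for the Hamiltonians used below, which do not affect the populations of the pointer and digits. On the other hand, a state obtained unitarily from $\rho(0)$ and $a$ ancillas has no eigenvalue above $(r+1)^{-J}$. Its probability of lying in $\Pi$ is at most
\begin{equation}\label{count}
\varphi\equiv\frac{2^a\Tr\Pi}{(r+1)^J}=2^{a+1}J\Big(1+\frac1r\Big)^{-(r^2-3r)}\le2^{a+1}J\,e^{7/2-r},
\end{equation}
where we used $\ln(1+1/r)\ge1/r-1/(2r^2)$. The same bound holds for an average of such states. By Eq.~\eqref{true}, a diamond norm error of at most $1/2$ requires $\varphi\ge1/2$. This is the first bound in Eq.~\eqref{lower}.

For the second bound, let $\eps\le1/(2r)$ and $\omega=3\eps/r$. Consider the two Hamiltonians $H_\pm=\pm\frac\omega2\,\Pi\sigma_y$ and the observable $O=\sigma_x$, where the Pauli matrices act on the flag. The pointer and digits follow a classical jump process, and the flag is rotated by the angle $\pm\omega t_\Pi$, where $t_\Pi$ is the time spent in $\Pi$. We have $\omega t_\Pi\le3/2<\pi/2$, and $\E t_\Pi\ge3r/4$ by Eq.~\eqref{true}. Therefore
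\begin{equation}
\pm\Tr[O\rho_\pm(t)]=\E\sin(\omega t_\Pi)\ge\frac2\pi\,\omega\,\frac{3r}4>\eps,
\end{equation}
and an estimate within $\eps$ reveals the sign of the Hamiltonian.

Fix the classical randomness and the outcomes of the earlier runs, and purify the input of the next run. Equation~\eqref{count} holds at every moment of this run, so $H_+-H_-$ maps the current state to a vector of norm at most $\omega\sqrt\varphi$. By Duhamel's formula, the final vectors for the two signs differ by at most $\Delta=\omega\mathcal Qt\sqrt\varphi$. This remains true if the evolution is reversed or controlled. We may assume $\Delta\le1$, since otherwise $\mathcal N\Delta^2\ge1$ already.

The two outcome distributions of the run then have Bhattacharyya overlap at least $1-\Delta^2/2$. By induction on the runs, the overlap of the complete records is at least $(1-\Delta^2/2)^{\mathcal N}\ge1-\mathcal N\Delta^2/2$. Success with probability $2/3$ requires a total variation distance of at least $1/3$, and thus an overlap of at most $\sqrt8/3$. We conclude that
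\begin{equation}
\frac1{10}\le\mathcal N\Delta^2\le18\,e^{7/2}\,r^2(r+1)^2e^{-r}\,\eps^2\,\mathcal N\mathcal Q^22^a ,
\end{equation}
which is the second bound in Eq.~\eqref{lower}.

\end{document}
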